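\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sym}{\operatorname{sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Real Zeros of Hecke Cusp Forms]{Multiplicative Functions and the Real Zeros of Hecke Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip8pt

\maketitle

\section{Introduction}

A Hecke cusp form of even weight $k$ for $SL(2,\mathbb{Z})$ has an expansion
\[
f(z)=\sum_{n=1}^\infty \lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\quad \Im z>0,
\]
in which $\lambda_f$ is real and multiplicative and, by Deligne's theorem, $|\lambda_f(p)|\le 2$ on the primes. The form is real on the lines $\Re z=0$ and $\Re z=1/2$. For $\alpha=0$ or $1/2$, let $N_\alpha(f;Y)$ count its distinct zeros $\alpha+iv$ with $v>Y$.

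The zeros of $f$ in a fundamental domain, about $k/12$ in number, become equidistributed as the weight grows; see Rudnick \cite{Ru}, Holowinsky and Soundararajan \cite{HS}. Ghosh and Sarnak \cite{GS} discovered that many of them nevertheless lie on the two lines. Their random model predicts of the order of $\sqrt k\log k$ zeros on each. They showed that the number of all zeros above a height $Y$ has the order $k/Y$ when $\sqrt{k\log k}\ll Y<k/100$, and conjectured that almost all of these lie on the two lines, half on each.

For an individual form much less has been proved. Ghosh and Sarnak found $\gg\log k$ zeros on each line, and $\gg k^{1/4-1/80-\eta}$ on the two together. Here and throughout $\eta$ is an arbitrary positive number. Matom\"aki \cite{Ma2} improved these bounds to
\[
k^{1/300}\ \text{ on }\ \Re z=0,\qquad k^{1/8-\eta}\ \text{ on }\ \Re z=1/2,\qquad k^{1/4-\eta}\ \text{ on their union}.
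\]
They are the unconditional bounds recorded in the recent paper \cite{Rand}.

The imaginary axis is the harder line. The known way to a zero there is through a negative coefficient $\lambda_f(n)$ with $n<\sqrt k$. Ghosh and Sarnak obtained one, with $n<k^{0.4963}$, by combining a subconvexity bound of Weyl strength with the smooth number argument of Kowalski, Lau, Soundararajan and Wu \cite{KLSW}, as optimised by Matom\"aki \cite{Ma1}. This leaves little room for multiples of $n$.

Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} showed that, for all but a small proportion of the forms of a given weight, a positive proportion of the high zeros lie on each line. For individual forms they assumed the Generalised Lindel\"of Hypothesis, and obtained the conjectured exponent:
\[
N_\alpha(f;Y)\gg (k/Y)^{1-\eta},\quad \sqrt{k\log k}<Y<k^{1-\kappa},\quad \alpha=0,\ 1/2,
\]
for any fixed $\kappa>0$.

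Our concern is how far that hypothesis can be dispensed with. We prove two unconditional results.

First, \emph{every} Hecke cusp form of large weight satisfies
\[
N_0(f;\sqrt k)\gg k^{1/4-\eta},\qquad N_{1/2}(f;\sqrt k)\gg k^{1/4-\eta}.
\]
The exponents $1/300$ and $1/8$ are thus both raised to $1/4$.

Second, the conditional bound of Lester, Matom\"aki and Radziwi\l\l\ holds for all but $O(\log\log K)$ of the forms of weight at most $K$, of which there are about $K^2/48$. In particular, with a bounded number of exceptions in each weight, there are at least $k^{1/2-\eta}$ zeros on each line.

These are Theorems \ref{thm3} and \ref{thm4}. They fall short of the full conjectures of Ghosh and Sarnak: we neither remove the factor $k^{-\eta}$ nor show that the exceptional forms are absent.

The underlying difficulty is that, for all we know, $\lambda_f(n)$ might be negligible for most $n<\sqrt k$. In \S\ref{sec2} we count the sign changes of a multiplicative function whose support may be as thin as the squares. In \S\ref{sec3} we convert sign changes into zeros.

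\section{Multiplicative Functions}\label{sec2}

By a \emph{Hecke sequence} we mean a multiplicative function $\lambda$ with
\[
\lambda(p^j)=\frac{\sin (j+1)\theta_p}{\sin\theta_p},\quad 0\le\theta_p\le\pi,
\]
on the prime-powers, the ratio defined by continuity at the endpoints. Each $\lambda_f$ is such a sequence. Put $\lambda^*(n)=(-1)^n\lambda(n)$.

For a real sequence $a$, let $S(a;x)$ be the number of sign changes among the $a(n)$, $n\le x$, that remain when the terms with $|a(n)|<1/x$ are deleted.

\begin{theorem}\label{thm1}
Let $\eta>0$. If $x$ is sufficiently large in terms of $\eta$ alone, then every Hecke sequence satisfies
\[
S(\lambda^*;x)>x^{1/2-\eta}.
\]
\end{theorem}

The divisor function shows that the same result for $\lambda$ itself requires a further hypothesis.

\begin{theorem}\label{thm2}
Let $x$ run through a sequence tending to infinity, and to each $x$ attach a Hecke sequence $\lambda$. Suppose that
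\[
\sum_{n=1}^\infty \frac{\lambda(n)}{n}\,\psi\Big(\frac{\log n}{\log x}\Big)\to 0
\]
for every smooth function $\psi$ with compact support in $(4/3,\infty)$. Then, for each $\eta>0$ and all sufficiently large $x$ in the sequence,
\[
S(\lambda;x)>x^{1/2-\eta}.
\]
\end{theorem}

\noindent\emph{Remark}. In both theorems the exponent $1/2$ is best possible. The Hecke sequence that vanishes on every prime is supported on the squares, and it satisfies the hypothesis of Theorem \ref{thm2}.

Sign changes will be counted as follows. Suppose that a real number $u$ lies within $\Delta$ of both $\log n$ and $\log n'$, where $n,n'\le x$, $a(n)\ge 1/x$ and $a(n')\le -1/x$. If there are $M$ such numbers $u$, mutually more than $2\Delta$ apart, then $S(a;x)\ge M$. In particular, if the numbers $u$ fill a set of measure at least $1$, then $S(a;x)\gg 1/\Delta$.

Fix $\varepsilon$, $0<\varepsilon\le 1/100$. For large $y$ let $\cP$ be the set of primes in $(y,y^{1+\varepsilon}]$, so that $\sum_{p\in\cP}p^{-1}\log p\sim\varepsilon\log y$. Call a subset $\cQ$ of $\cP$ \emph{substantial} if
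\[
\sum_{p\in\cQ}\frac{\log p}{p}\ge\frac{\varepsilon}{20}\log y .
\]
Let $c(\cQ)$ be the mean of $\log p$ over $\cQ$ with the weights $p^{-1}\log p$. It lies between $\log y$ and $(1+\varepsilon)\log y$.

Integers in short intervals whose prime factors belong to a given set were studied by Matom\"aki \cite{Ma2}, for the present purpose, and by Matom\"aki and Radziwi\l\l\ \cite{MR2}. We need also to prescribe the number of factors. The division into large and small values in the following proof is that of \cite{MR1}.

\begin{lemma}\label{lem1}
There is an $r_0=r_0(\varepsilon)$ with the following property. Let $r\ge r_0$ be an integer, let $y$ be sufficiently large in terms of $\varepsilon$ and $r$, and let $\cQ$ be substantial. Then, apart from a set of measure at most $\frac1{10}\log y$, every $u$ with
\[
|u-rc(\cQ)|\le 10\log y
\]
lies within $y^{-(1-2\varepsilon)r}$ of the logarithm of a product of $r$ distinct primes from $\cQ$.
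\end{lemma}

\noindent\emph{Proof}. In this proof implied constants depend only upon $\varepsilon$ unless otherwise indicated, and $o(1)$ refers to $y\to\infty$ with $r$ fixed. Put
\[
\ell=\varepsilon\log y,\quad \xi(n)=\ell^{-1}\log(n/y),\quad r_1=\lceil(1-\varepsilon)r\rceil,\quad T=y^{r_1-1}.
\]
Let $\mu$ be the probability measure on $[0,1]$ whose mass at $\xi(p)$, $p\in\cQ$, is proportional to $p^{-1}\log p$. This mass is $O(1/p)$. Write $\widehat\mu(\tau)=\int e^{i\tau\xi}\,d\mu(\xi)$.

We begin with a majorant. Selberg's sieve supplies weights $\vartheta_d$, supported on $d\le y^{1/4}$, with
\[
\vartheta_1=1,\quad |\vartheta_d|\le1,\quad \sum_{d,d'}\frac{\vartheta_d\vartheta_{d'}}{[d,d']}\ll\frac1{\log y}.
\]
Let $\omega$ have the mass $n^{-1}(\sum_{d\mid n}\vartheta_d)^2$ at $\xi(n)$ for each integer $n$ in $(y,y^{1+\varepsilon}]$. Then $\mu$ is bounded by a constant multiple of $\omega$. For $D\le y^{1/2}$, $|\tau|\le y^r$, and some $\beta=\beta(r)>0$,
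\[
D\sum_{\substack{y<n\le y^{1+\varepsilon}\\ D\mid n}}\frac{e^{i\tau\xi(n)}}{n}=\ell\int_0^1e^{i\tau\xi}\,d\xi+O_r(y^{-\beta}).
\]
When $t=\tau/\ell$ satisfies $|t|\le y^{1/4}$ this follows from Euler summation. Otherwise both the sum and the integral are $O_r(y^{-\beta})$. Indeed, van der Corput's estimates save a power of $N$ in $\sum m^{it}$, taken over any subinterval of $(N,2N]$, whenever $N^{1/5}\le|t|\le N^{2r}$; see \cite{IK}, Chapter 8. Summing over $d,d'$ with $D=[d,d']$,
\begin{equation}\label{eq1}
\widehat\omega(\tau)\ll(1+|\tau|)^{-1}+o(1),\quad |\tau|\le y^r.
\end{equation}

The Fej\'er polynomial $\sum_{|h|<H}(1-|h|/H)e^{ih\theta}$ is nonnegative, and is at least $H/2$ for $|\theta|\le 1/H$. Let $1\le|\tau|\le T$ and let $\theta$ be real. By \eqref{eq1}, the $\xi$ for which $\tau\xi$ lies within $1/H$ of $\theta$ modulo $2\pi$ have $\mu$-measure
\[
\ll\frac1H\sum_{|h|<H}|\widehat\omega(h\tau)|\ll\frac{\log H}{H}+o(1).
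\]
Fix $H=H(\varepsilon)$ so that this measure is at most $1/2$. Then
\begin{equation}\label{eq2}
|\widehat\mu(\tau)|\le c_1=\tfrac12\big(1+\cos(1/H)\big)<1,\quad 1\le|\tau|\le T.
\end{equation}
The case $\tau=1$ also shows that the variance $s^2$ of $\mu$ is at least $1/(2H^2)$.

Next, put $B=r^{2/\varepsilon}$. Suppose that $|\widehat\mu|\ge1/B$ at points $\tau_1,\dots,\tau_R$ of $[-T,T]$, mutually at least $1$ apart. For suitable $z_j$ of absolute value $1$, the Cauchy--Schwarz inequality and \eqref{eq1} give
\[
(R/B)^2\le\int\Big|\sum_{j=1}^Rz_je^{i\tau_j\xi}\Big|^2d\mu
\ll\sum_{j,j'}|\widehat\omega(\tau_j-\tau_{j'})|\ll R\log 2R+o(R^2).
\]
Hence $R\ll B^3$, and the set of $|\tau|\le T$ on which $|\widehat\mu|\ge1/B$ has measure $O(B^3)$.

For the remaining $\tau$ we use Gallagher's lemma, \cite{Ga} Lemma 1, applied to the convolution power $\mu^{*r_1}$:
\[
\int_{-T}^T|\widehat\mu|^{2r_1}d\tau\ll T^2\int\mu^{*r_1}\big((v,v+1/T]\big)^2dv\le T\sup_v\mu^{*r_1}\big((v,v+1/T]\big).
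\]
An interval $(v,v+1/T]$ of positive mass corresponds to the integers in an interval $(N,Ne^{\ell/T}]$ with $N\ge y^{r_1}/2$. The length of the latter is of the order $N\ell/T$ and exceeds $y$. By the sieve it contains $O(N/T)$ integers free of prime factors up to $y$. Each of them carries a mass at most $r_1!\,C^{r_1}/N$, with $C=C(\varepsilon)\ge1$. The integral is therefore $O((Cr)^r)$.

For large $r$ we have $2(r-r_1)\ge\varepsilon r$. With \eqref{eq2} on the set of large values,
\begin{equation}\label{eq3}
\int_{1\le|\tau|\le T}|\widehat\mu|^{2r}d\tau\ll B^3c_1^{2r}+B^{-\varepsilon r}(Cr)^r\ll r^{-2}.
\end{equation}

Let $h$ be the convolution of $\mu^{*r}$ with the Fej\'er kernel $(1-\cos Tv)/(\pi Tv^2)$. Thus
\[
h(v)=\frac1{2\pi}\int_{-T}^T\widehat\mu(\tau)^r\Big(1-\frac{|\tau|}T\Big)e^{-i\tau v}\,d\tau=h_1(v)+h_2(v),
\]
where $h_1$ is the part with $|\tau|\le1$. Let $\bar\xi$ be the mean of $\mu$, and $I$ the interval $|v-r\bar\xi|\le10/\varepsilon$.

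For $|\tau|\le1$ we have $|\widehat\mu(\tau)|^2\le1-2s^2\tau^2/3$. After the substitution $\tau=t/(s\sqrt r)$ the integrand of $h_1$ is therefore bounded by $e^{-t^2/3}$. As $r\to\infty$ it tends to $e^{-t^2/2}$, by Taylor's formula, uniformly for bounded $t$, for $v$ in $I$, and over all the measures $\mu$ in question. Hence $s\sqrt r\,h_1(v)\to(2\pi)^{-1/2}$. Since $s\le1/2$, we have $h_1\ge1/(2\sqrt r)$ on $I$ if $r$ is large. By \eqref{eq3} and Plancherel's theorem $\int|h_2|^2\ll r^{-2}$. It follows that $h\ge1/(4\sqrt r)$ on $I$, apart from a set of measure $O(1/r)$.

Finally, let $I_0$ consist of the points of $I$ that are further than $y/(\ell T)$ from every sum $\xi(p_1)+\dots+\xi(p_r)$ with distinct $p_i$ in $\cQ$. Only tuples with a repeated prime, and the tails of the kernel, contribute to $h$ on $I_0$. Thus
\[
\int_{I_0}h\,dv\ll r^2/y+\ell/y=o(1),
\]
and $I_0$ has measure $O(1/r)+o(1)$. The change of variable $u=r\log y+\ell v$ completes the proof, since $y/T\le y^{-(1-2\varepsilon)r}$ when $r\ge2/\varepsilon$.

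\medskip

From now on we fix $\delta=\delta(\varepsilon)>0$ with $\delta\le\varepsilon/8$ and $1/(3\delta)\ge r_0$, and put
\[
y=x^\delta,\qquad \Delta=x^{-1/2+3\varepsilon}.
\]
Lemma \ref{lem1} will be applied only with $1/(3\delta)\le r\le1/\delta$. It is available for all these $r$ once $x$ is large in terms of $\varepsilon$.

\begin{lemma}\label{lem2}
Let $\lambda$ be a Hecke sequence, $b\le y^3$ a prime-power, and $x$ sufficiently large in terms of $\varepsilon$. There is a set of $u$, of measure at least $1$, for each of which there are integers $n,n'\le x/b$, prime to $2b$, with
\[
\lambda(n),\ \lambda(n')\ge2^{-1/\delta},\quad |u-\log n|\le\Delta,\quad |u-\log bn'|\le\Delta.
\]
\end{lemma}

\noindent\emph{Proof}. Since $\lambda(p^2)=\lambda(p)^2-1$, every prime satisfies one of
\[
\lambda(p)\ge1/2,\qquad\lambda(p)\le-1/2,\qquad\lambda(p^2)\le-3/4.
\]
One of these conditions holds throughout a substantial set $\cQ$ of primes not dividing $b$. Put $\nu=1$ in the first two cases, $\nu=2$ in the third. Let $r$ be the largest even integer with $y^{2(1+\varepsilon)r+3}\le x$. A product $m$ of $r$ distinct primes from $\cQ$ satisfies $bm^\nu\le x$ and $\lambda(m^\nu)\ge2^{-r}$. Moreover, $y^{2(1+\varepsilon)r}\ge xy^{-8}$, so that $y^{(1-2\varepsilon)r}\ge x^{1/2-2\varepsilon}$.

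Consider the $v$ with $|v-rc(\cQ)|\le\log y$ for which neither $v$ nor $v-\nu^{-1}\log b$ is exceptional in Lemma \ref{lem1}. They have measure at least $\log y$, and the numbers $u=\nu v$ have the asserted property.

\medskip

\noindent\emph{Proof of Theorem \ref{thm1}}. With $a=\lambda(2)$, the values of $\lambda$ at $2,4,8,16$ are
\[
a,\qquad a^2-1,\qquad a^3-2a,\qquad a^4-3a^2+1.
\]
They are at least $1/4$ for $a\ge1/2$, for $a\le-6/5$, for $-6/5\le a\le-1/2$, and for $|a|\le1/2$, respectively. Choose $b$ among these four integers with $\lambda(b)\ge1/4$. In Lemma \ref{lem2} we then have $\lambda^*(n)\le-1/x$ and $\lambda^*(bn')\ge1/x$. Hence $S(\lambda^*;x)\gg x^{1/2-3\varepsilon}$, and it suffices to take $\varepsilon<\eta/3$.

\medskip

Towards Theorem \ref{thm2}, we show that a sequence with few sign changes can be negative on only a few prime-powers.

\begin{lemma}\label{lem3}
Let $0<\eta<1/2$, let $j$ be a positive integer, and let $x$ be sufficiently large in terms of $\eta$ and $j$. Suppose that the Hecke sequence $\lambda$ satisfies $S(\lambda;x)\le x^{1/2-\eta}$. If
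\[
R\ge1,\qquad(2R)^j\le x/3,\qquad R^{j-1}\le x^{1/2},
\]
then at most $Rx^{-\eta/4}$ primes $q$ in $(R,2R]$ satisfy $\lambda(q^j)\le-1/\log x$.
\end{lemma}

\noindent\emph{Proof}. Take $\varepsilon=\eta/100$. Implied constants may depend upon $\eta$ and $j$.

Every $p$ in $\cP$ satisfies $\lambda(p)\ge1/2$. For otherwise $\lambda(b)\le-1/2$ with $b=p$ or $p^2$, and Lemma \ref{lem2} gives $S(\lambda;x)\gg1/\Delta$, contrary to hypothesis.

We deduce that positive values occur in all short intervals. Divide $\cP$ at $y^{1+\varepsilon/2}$ into two substantial sets $\cQ'$, $\cQ''$. Let
\[
(1-\varepsilon)\log x\le u\le\log x-1,
\]
and let $r$ be the integer part of $u/(c(\cQ')+c(\cQ''))$. If $|v-rc(\cQ')|\le\log y$, then $|u-v-rc(\cQ'')|\le4\log y$. We may choose such a $v$ so that, in Lemma \ref{lem1}, $v$ is not exceptional for $\cQ'$ and $u-v$ is not exceptional for $\cQ''$. Since $y^{2(1+\varepsilon)r}\ge e^uy^{-3}\ge x^{1-2\varepsilon}$, we have $2y^{-(1-2\varepsilon)r}\le\Delta$. Thus every such $u$ lies within $\Delta$ of some $\log n$, where $n\le x$ is a product of distinct primes from $\cP$. In particular $\lambda(n)\ge2^{-1/\delta}$.

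We now construct negative values. Let $Z$ be the number of primes $q$ to be estimated. Let $s\ge0$ be the largest integer with $(2R)^j(2y)^s\le x/3$, and put $N=y^s$. For each $q$, let $m$ run through the products of $s$ distinct primes of $(y,2y]$ other than $q$. This gives at least $ZNx^{-o(1)}$ pairs $(q,m)$. For each of them
\[
N\le m\ll N,\qquad x^{1-\varepsilon}\le q^jm\le x/3,\qquad\lambda(q^jm)\le-1/x,
\]
since $R^jN\gg x/y$. The last bound and $R^{j-1}\le x^{1/2}$ also give $\Delta RN\gg x^{2\varepsilon}$.

Partition the real line into cells of length $\Delta$. Two of the numbers $\log q^jm$ fall in the same cell only if
\[
|j\log(q/q')+\log(m/m')|\le\Delta.
\]
We count the solutions by the argument of Fouvry and Iwaniec \cite{FI}, Lemma 1. Fix the greatest common divisors $d=(q,q')$ and $d'=(m,m')$. There are $O((R/d)^2)$ ratios $q/q'$, whose logarithms are $\gg(d/R)^2$ apart. There are $O((N/d')^2)$ ratios $m/m'$, whose logarithms are $\gg(d'/N)^2$ apart. Choosing either ratio first, we see that the number of solutions is
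\[
\ll\min\Big(\frac Rd,\frac N{d'}\Big)^2+\Delta\Big(\frac{RN}{dd'}\Big)^2\le\frac{RN}{dd'}+\Delta\Big(\frac{RN}{dd'}\Big)^2.
\]
The sum over $d,d'$ is $\ll RN(\log x)^2+\Delta R^2N^2\ll\Delta R^2N^2$.

By the Cauchy--Schwarz inequality, the numbers $\log q^jm$ occupy at least $(Z/R)^2\Delta^{-1}x^{-o(1)}$ cells. Each of these numbers lies within $\Delta$ of some $\log n$ with $n\le x$ and $\lambda(n)\ge1/x$. Therefore
\[
x^{1/2-\eta}\ge S(\lambda;x)\ge(Z/R)^2x^{1/2-4\varepsilon},
\]
and Lemma \ref{lem3} follows.

\medskip

We shall pass to a limit in which $\lambda$ is described by its mean $\chi(t)$ on the primes near $x^t$, as in Wirsing \cite{Wi}, Granville and Soundararajan \cite{GrS}. Lemma \ref{lem3} bounds $\chi$ from below, but more weakly than the assumption, made in \cite{KLSW} and \cite{Ma1}, that there are no negative values at all. Those papers exploit the vanishing of the mean value of $\lambda$ at a single point. We make up the loss by observing that the mean value vanishes on a half-line and is continuously differentiable, so that its derivative vanishes at the endpoint as well.

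\begin{lemma}\label{lem4}
Let $\chi:(0,\infty)\to[-2,2]$ be measurable and nonnegative on $(0,1)$. Suppose that for every integer $j\ge2$
\[
\chi(t)\ge2\cos\frac{\pi}{j+1},\quad 0<t<\frac1{2j-2}.
\]
Then
\[
\Phi(s)=\exp\Big(\int_0^\infty\chi(t)\,\frac{e^{-st}-e^{-t}}{t}\,dt\Big),\quad s>0,
\]
is not the Laplace transform of a finite signed measure on $[0,4/3]$.
\end{lemma}

\noindent\emph{Proof}. Suppose that it is, and put $U=4/3$. Define $g$ to be $\chi-1$ on $(0,1/2)$, to be $\chi$ on $[1/2,1)$, and to vanish elsewhere. Then $0\le g\le2$, and $g\le1$ on $(0,1/2)$. Let $g_0$ assume the values
\[
0.94,\quad0.84,\quad0.73,\quad0.61,\quad0.41,\quad0.41
\]
on the intervals $((i-1)/24,\,i/24)$, $i=1,\dots,6$, and vanish elsewhere. The hypothesis with $j=13,7,5,4,3,3$ shows that $g\ge g_0$.

Up to a positive constant, $\Phi(s)$ is the product of
\[
\exp\int_0^{1/2}\frac{e^{-st}-1}t\,dt,\quad
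\exp\int_0^1g(t)\frac{e^{-st}-1}t\,dt,\quad
\exp\int_1^\infty\chi(t)\frac{e^{-st}}t\,dt.
\]
The first is a constant multiple of the Laplace transform of $\rho(2u)$, where $\rho$ is Dickman's function, taken to vanish for negative arguments; see \cite{Te}, Chapter III.5. The third is the transform of a measure that coincides on $[0,2)$ with a unit mass at $0$ together with the density $\chi(t)/t$ on $t>1$.

The second is $\E e^{-sV}$ for a nonnegative infinitely divisible random variable $V$, whose support contains $0$. Since $\int g(t)\,dt/t$ diverges, $V$ has no atom at $0$. Differentiating the transform, we see that $V$ has a density $G$ with
\begin{equation}\label{eq4}
vG(v)=\int_0^vg(t)G(v-t)\,dt.
\end{equation}
In particular $G$ is continuous for $v>0$. With $P(v)=\int_0^vG$, we have $vG(v)\le2P(v)$ for all $v>0$, and $vG(v)\le P(v)$ for $v\le1/2$.

By the uniqueness of Laplace transforms, the function
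\[
\sigma(u)=\sigma_0(u)+\int_1^u\frac{\chi(t)}t\,\sigma_0(u-t)\,dt,\qquad\sigma_0(u)=\E\,\rho(2u-2V),
\]
vanishes almost everywhere on $(U,2)$. Now $\sigma_0$ is absolutely continuous and coincides with $P$ on $[0,1/2]$. For $u>0$ it has the continuous derivative
\[
\sigma_0'(u)=G(u)-\E\,\frac{\rho(2u-2V-1)}{u-V}.
\]
Since $\chi$ is bounded, $\sigma$ is continuously differentiable on $(1,2)$. Hence $\sigma(U)=\sigma'(U)=0$. With $W=U-V$, the relation $\sigma(U)-\sigma'(U)/6=0$ reads
\[
\E\Big(\rho(2W)+\frac{\rho(2W-1)}{6W}\Big)+\int_0^{1/3}\frac{\chi(U-v)}{U-v}\Big(P(v)-\frac{G(v)}6\Big)dv=\frac{G(U)}6.
\]
On the range of integration $P(v)\ge vG(v)$, so that
\[
|P(v)-G(v)/6|\le P(v)-G(v)/6+2\max(1/6-v,0)\,G(v).
\]
Moreover $|\chi|\le2$, and
\[
\int_0^{1/3}\frac{P(v)}{U-v}\,dv=\int_0^{1/3}G(v)\log(U-v)\,dv.
\]
It follows that
\begin{equation}\label{eq5}
\E F(V)\le G(U)/6,
\end{equation}
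where, with $w=U-v$,
\[
F(v)=\rho(2w)+\frac{\rho(2w-1)}{6w}+
\begin{cases}
5/w-4-2\log w,&0\le v\le1/6,\\
1/(3w)-2\log w,&1/6<v\le1/3,\\
0,&v>1/3.
\end{cases}
\]

To contradict \eqref{eq5} we test \eqref{eq4} against the function
\[
\phi(v)=\begin{cases}
5.2-7.2v,&0\le v\le1/3,\\
1.6,&1/3<v\le7/12,\\
1,&7/12<v\le5/6,\\
1/2,&5/6<v\le U,\\
0,&v>U.
\end{cases}
\]
Using \eqref{eq4} also at $v=U$, we obtain
\[
\E\,V\phi(V)-\frac{G(U)}6=\int_0^1g(t)\Big(\E\,\phi(V+t)-\frac{G(U-t)}8\Big)dt.
\]
The bracket is nonnegative, since $\E\,\phi(V+t)\ge P(U-t)/2$ and $G(v)\le4P(v)$ for $v\ge1/3$. Replacing $g$ by $g_0$ therefore does not increase the integral. Put
\[
J(v)=\int g_0(t)\phi(v+t)\,dt,\qquad D(v)=F(v)+J(v)-v\phi(v)-\frac{g_0(U-v)}8.
\]
In view of \eqref{eq5}, $\E D(V)\le0$. But $D$ vanishes for $v>U$, and $P(U)>0$. It will suffice to show that $D>0$ on $(0,U)$.

If $5/6<v<U$, then $F=1$ and $D\ge1-2/3-1/8>0$. For smaller $v$ the term $g_0(U-v)$ vanishes.

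If $1/3<v\le5/6$, then $F=1-\log2w+1/(6w)$. This is convex, and its tangent at $v=1/2$ gives $F\ge1.44v-0.031$. For $v>7/12$ we obtain $D\ge0.44v-0.031>0$. For $v\le7/12$ we have $J\ge\int g_0>0.164$, and $D\ge0.133-0.16v>0$.

There remains $0<v\le1/3$. Put $z=24v$. Here $\rho(2w-1)=1-\log(2w-1)$. Since $\rho$ is positive, decreasing and convex on $[1,\infty)$, each term of $F$ is convex on each of $[0,1/6]$ and $[1/6,1/3]$. From the value $\rho(5/2)=0.13031\ldots$ we find
\[
F(1/12)=-0.2366\ldots,\qquad F'(1/12)=5.516\ldots.
\]
On the second interval we use the tangent bound $\rho(2w)\ge2-\log2-w$. It gives for $F$ the convex minorant
\[
2-\log2-w+\frac{3-\log(2w-1)}{6w}-2\log w,
\]
which at $v=1/4$ has the value $0.5012\ldots$ and the slope $3.514\ldots$ in $v$. Consequently
\[
24F\ge5.5z-16.75\quad(0\le z\le4),\qquad24F\ge3.5z-9.1\quad(4\le z\le8).
\]
On the other side, $X(z)=24(v\phi(v)-J(v))$ is given by
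\[
X(z)=z(5.2-0.3z)-6.304-\int_0^{\min(6,\,8-z)}g_0(t/24)\big(3.6-0.3(z+t)\big)\,dt.
\]
At the integers we have the following bounds.
\[
\begin{array}{c|rrrrr}
z&0&1&2&3&4\\ \hline
X(z)\le&-17.55&-11.46&-5.98&-0.67&3.92\\
5.5z-16.75&-16.75&-11.25&-5.75&-0.25&5.25
\end{array}
\]
\[
\begin{array}{c|rrrrr}
z&4&5&6&7&8\\ \hline
X(z)\le&3.92&8.00&11.42&14.13&16.10\\
3.5z-9.1&4.90&8.40&11.90&15.40&18.90
\end{array}
\]
In every column the margin exceeds $0.2$. Between consecutive integers $X$ is a quadratic with $X''\ge-0.9$, so it exceeds its chord by at most $0.9/8<0.2$. Hence $24D=24F-X>0$ throughout.

This completes the proof of Lemma \ref{lem4}.

\medskip

\noindent\emph{Proof of Theorem \ref{thm2}}. Suppose that $S(\lambda;x)\le x^{1/2-\eta}$ along a subsequence, where $0<\eta<1/2$. Place the mass $\lambda(p)\log p/(p\log x)$ at the point $\log p/\log x$, for every prime $p$. By Mertens' estimate, along a further subsequence these measures converge vaguely on $[0,\infty)$ to a measure $\chi(t)\,dt$ with $|\chi|\le2$.

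If $\lambda(p^i)\ge0$ for $1\le i\le j$, then $\theta_p\le\pi/(j+1)$. Otherwise the least $i$ with $(i+1)\theta_p>\pi$ would give a negative value. By compactness, the weaker conditions $\lambda(p^i)\ge-1/\log x$, $1\le i\le j$, imply
\[
\lambda(p)\ge2\cos\frac\pi{j+1}-o(1).
\]
Apply Lemma \ref{lem3} with each exponent $i\le j$ and with $R=x^t$. Here $t$ is confined to a compact subset of $(0,1)$ if $j=1$, of $(0,1/(2j-2))$ if $j\ge2$. The primes that violate the conditions carry a total mass $o(1)$. After alteration on a null set, $\chi$ thus satisfies the hypotheses of Lemma \ref{lem4}.

The case $j=1$ of Lemma \ref{lem3}, summed over dyadic intervals, also gives
\[
\sum_{p\le x}\frac{|\lambda(p)|-\lambda(p)}p\ll1.
\]
Let $L(s)=\sum\lambda(n)n^{-s}$ and $L_0=L(1+1/\log x)$. From the Euler products, for each fixed $s>0$,
\[
1\le\sum_{n=1}^\infty\frac{|\lambda(n)|}{n^{1+s/\log x}}\ll_s\exp\Big(\sum_{p\le x}\frac{|\lambda(p)|}p\Big)\ll L_0,
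\]
and
\[
\frac{L(1+s/\log x)}{L_0}=\exp\Big(\sum_p\frac{\lambda(p)}p\big(p^{-s/\log x}-p^{-1/\log x}\big)+o(1)\Big)\to\Phi(s).
\]

Now place the mass $\lambda(n)/(nL_0)$ at $\log n/\log x$, for every positive integer $n$. By the first of these two estimates, a subsequence of the resulting measures converges vaguely on $[0,\infty)$. The same estimate, with $s/2$ in place of $s$, controls the tails of their Laplace transforms. By the second, the limit has the transform $\Phi$. Since $L_0\gg1$, the hypothesis of the theorem shows that the limit is supported on $[0,4/3]$. This contradicts Lemma \ref{lem4}, and Theorem \ref{thm2} is established.

\medskip

With a supply of negative primes the exponent doubles.

\begin{lemma}\label{lem5}
Suppose that the primes of $\cP$ with $\lambda(p)\le-1/4$ form a substantial set, and that $x$ is sufficiently large in terms of $\varepsilon$. Then
\[
S(\lambda;x)\gg x^{1-4\varepsilon},\qquad S(\lambda^*;x)\gg x^{1-4\varepsilon}.
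\]
\end{lemma}

\noindent\emph{Proof}. Let $\cQ$ be the set in question, and $r$ the largest integer with $y^{(1+\varepsilon)(r+1)}\le x$. Then $y^{(1-2\varepsilon)r}\ge x^{1-4\varepsilon}$. Products of $r$ and of $r+1$ distinct primes from $\cQ$ are odd and do not exceed $x$. On the two kinds of product $\lambda$ has opposite signs, and absolute value at least $4^{-1/\delta}$. By Lemma \ref{lem1}, a set of $u$ of measure at least $\log y$ lies within $x^{-1+4\varepsilon}$ of the logarithms of products of both kinds. This gives both bounds.

\section{Cusp Forms}\label{sec3}

Throughout this section $f$ is a Hecke cusp form of weight $k$ for $SL(2,\mathbb{Z})$, and $L(s,f)=\sum\lambda_f(n)n^{-s}$.

\begin{theorem}\label{thm3}
Let $\eta>0$. Every form $f$ of sufficiently large weight satisfies
\[
N_0(f;\sqrt k)\gg k^{1/4-\eta},\qquad N_{1/2}(f;\sqrt k)\gg k^{1/4-\eta}.
\]
More generally, $N_{1/2}(f;Y)\gg(k/Y)^{1/2-\eta}$ whenever $Y\ge\sqrt k$ and $k/Y$ is sufficiently large. All constants depend at most upon $\eta$.
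\end{theorem}

The passage from coefficients to zeros is due to Ghosh and Sarnak \cite{GS}, Theorem 3.1. We include a proof of the version that we need.

\begin{lemma}\label{lem6}
Let $k$ be large, $\sqrt k\le Y\le k/13$, and
\[
x=\min\Big(\frac k{13Y},\ \frac{\sqrt k}{\log k}\Big).
\]
Then $N_0(f;Y)\ge S(\lambda_f;x)$ and $N_{1/2}(f;Y)\ge S(\lambda_f^*;x)$.
\end{lemma}

\noindent\emph{Proof}. For $n\le x$ put $v_n=(k-1)/(4\pi n)$, which exceeds $Y$. Then
\[
\Big(\frac en\Big)^{\frac{k-1}2}f(\alpha+iv_n)=\sum_{m=1}^\infty\lambda_f(m)e^{2\pi im\alpha}\exp\Big(-\frac{k-1}2\Big(\frac mn-1-\log\frac mn\Big)\Big).
\]
Since $t-\log(1+t)\ge\frac14\min(t^2,|t|)$ for $t>-1$, the last exponential is at most $\exp(-(k-1)|m-n|/(8n^2))$. In turn this is at most $\exp(-|m-n|(\log k)^2/9)$. As $|\lambda_f(m)|\le m$, the sum equals
\[
\lambda_f(n)e^{2\pi in\alpha}+O(k^{-2}).
\]
If $|\lambda_f(n)|\ge1/x$, then $f(iv_n)$ has the sign of $\lambda_f(n)$, and $f(1/2+iv_n)$ the sign of $\lambda_f^*(n)$. The lemma follows from the intermediate value theorem.

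\medskip

\noindent\emph{Proof of Theorem \ref{thm3}}. The assertions concerning $\Re z=1/2$ follow from Lemma \ref{lem6} and Theorem \ref{thm1}.

For the imaginary axis it suffices to verify the hypothesis of Theorem \ref{thm2}, with $x=\sqrt k/\log k$, along an arbitrary sequence of forms whose weights tend to infinity. We appeal to the bound
\[
L(1/2+it,f)\ll_\beta(k+|t|)^{1/3+\beta},\quad\beta>0,
\]
of Jutila and Motohashi \cite{JM}; see also Peng \cite{Pe}. Let $\psi$ be smooth with compact support in $[a,\infty)$, where $a>4/3$. By Mellin inversion and a shift of contour,
\[
\sum_{n=1}^\infty\frac{\lambda_f(n)}n\,\psi\Big(\frac{\log n}{\log x}\Big)=\frac1{2\pi i}\int_{\Re s=-1/2}L(1+s,f)\int_0^\infty\psi\Big(\frac u{\log x}\Big)e^{su}\,du\,ds.
\]
The inner integral is $\ll|s|^{-2}x^{-a/2}\log x$. The whole is therefore
\[
\ll k^{1/3+\beta}x^{-a/2}\log x=k^{1/3+\beta-a/4+o(1)},
\]
which tends to zero if $\beta$ is small enough.

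This completes the proof of Theorem \ref{thm3}.

\medskip

For the conjectured exponent, a zero-free region of the classical shape, but with a large constant, can take the place of the Lindel\"of Hypothesis. Very few forms lack one.

\begin{theorem}\label{thm4}
Let $\eta>0$ and $0<\kappa<1/2$. There is an $A=A(\eta,\kappa)$ with the following property. If $k$ is sufficiently large, and neither $L(s,f)$ nor $L(s,\sym^2f)$ vanishes in the region
\[
\Re s>1-A/\log k,\quad|\Im s|\le1,
\]
then
\[
N_\alpha(f;Y)\ge(k/Y)^{1-\eta},\quad\sqrt k\le Y\le k^{1-\kappa},\quad\alpha=0,\ 1/2.
\]
These bounds fail for at most $O_{\eta,\kappa}(1)$ of the forms with weight in $(K,K^2]$, and so for at most $O_{\eta,\kappa}(\log\log K)$ of the forms with weight up to $K$, where $K\ge12$.
\end{theorem}

\noindent\emph{Proof of Theorem \ref{thm4}}. A form of level one is not dihedral. By Gelbart and Jacquet \cite{GJ}, $L(s,\sym^2f)$ is therefore the $L$-function of a cuspidal representation of $GL_3$. Both of our $L$-functions are entire, satisfy the Ramanujan bound, and have analytic conductor $O(k^2)$. Their coefficients on the primes are $\lambda_f(p)$ and $\lambda_f(p^2)$.

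Take $\varepsilon=\min(\eta/5,1/100)$, let $x$ be as in Lemma \ref{lem6}, and retain $y=x^\delta$. Then
\[
\tfrac12\kappa\delta\log k\le\log y\le\log k.
\]
Choose a smooth $\psi$, compactly supported in $(1,1+\varepsilon)$, with $0\le\psi\le1$ and $\int\psi\ge0.9\varepsilon$. Put $\Psi(z)=\int\psi(t)e^{zt}dt$, so that $\Psi(z)\ll e^{\Re z}(1+|z|)^{-2}$ for $\Re z\le0$. For $j=1,2$ the explicit formula, \cite{IK} \S5.5, gives
\[
\frac1{\log y}\sum_p\frac{\lambda_f(p^j)\log p}p\,\psi\Big(\frac{\log p}{\log y}\Big)=-\sum_\varrho\Psi\big((\varrho-1)\log y\big)+o(1),
\]
where $\varrho$ runs through the nontrivial zeros of the corresponding $L$-function.

There are $O(\log(k+|t|))$ zeros with $|\Im\varrho-t|\le1$. Those with $|\Im\varrho|>1$ thus contribute $O(\log k/(\log y)^2)=o(1)$. The Hadamard factorisation, \cite{IK} Theorem 5.6, at the point $s_0=1+1/\log y$ shows that
\[
\sum_\varrho\frac{\log y}{(1+|\varrho-1|\log y)^2}\le\sum_\varrho\Re\frac1{s_0-\varrho}\ll\log k.
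\]
By hypothesis $y^{\Re\varrho-1}\le e^{-A\kappa\delta/2}$ when $|\Im\varrho|\le1$. These zeros therefore contribute $O_\varepsilon((\kappa\delta)^{-1}e^{-A\kappa\delta/2})$.

Average over the primes with the weights $p^{-1}\psi(\log p/\log y)\log p$. If $A$ is large enough, the means of $\lambda_f(p)$ and $\lambda_f(p^2)$ are at most $1/100$ in absolute value. The mean of
\[
\big(\lambda_f(p)+\tfrac14\big)\big(\lambda_f(p)-2\big)=\lambda_f(p^2)-\tfrac74\lambda_f(p)+\tfrac12
\]
then exceeds $0.47$. This expression never exceeds $7$, and is not positive unless $\lambda_f(p)<-1/4$. Since $0.9\cdot0.47/7>1/20$, the primes of $\cP$ with $\lambda_f(p)\le-1/4$ form a substantial set. Lemmas \ref{lem5} and \ref{lem6} give
\[
N_\alpha(f;Y)\gg x^{1-4\varepsilon}=(k/Y)^{1-4\varepsilon-o(1)},
\]
which proves the first assertion.

To count the exceptions we use the log-free density theorem of Thorner and Zaman \cite{TZ}, Theorem 1.2. Let $\pi$ run through the cuspidal representations of $GL_n$ over $\mathbb{Q}$ with analytic conductor at most $Q$, and with unitary central character trivial on the positive reals. The theorem asserts that, for $Q,T\ge1$ and $0\le\sigma\le1$, the functions $L(s,\pi)$ have altogether
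\[
\ll_n(QT)^{10^7n^4(1-\sigma)}
\]
zeros with $\Re s>\sigma$, $|\Im s|\le T$. We apply it with $n=2$ and $3$, $Q=K^5$, $T=1$ and $\sigma=1-A/\log K$, where $K$ is large. The bound is $O_A(1)$.

Distinct forms $f$ give distinct representations of $GL_2$. They also have distinct symmetric squares. Indeed, by Ramakrishnan \cite{Ra}, Theorem 4.1.2, two forms with the same symmetric square differ by a quadratic twist, and in level one the twist is trivial. Hence only $O_A(1)$ forms with weight in $(K,K^2]$ have a zero in the stated region. Apart from a bounded initial segment, the weights up to $K$ are covered by $O(\log\log K)$ ranges of this type.

This completes the proof of Theorem \ref{thm4}.

\medskip

\emph{Closing comments}. By the remark following Theorem \ref{thm2}, the exponent $1/4$ in Theorem \ref{thm3} is the limit of what the Hecke relations and cancellation in $\sum\lambda_f(n)$ can yield through Lemma \ref{lem6}. To go further by this route one must show, for every $f$, that $\lambda_f(p)$ is not negligible for a fair number of the primes below $\sqrt k$. We do not know how to do this for the exceptional forms of Theorem \ref{thm4}, if there are any.

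\begin{thebibliography}{99}

\bibitem{FI} \'E. Fouvry and H. Iwaniec, \emph{Exponential sums with monomials}, J. Number Theory \textbf{33} (1989), 311--333.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{GS} A. Ghosh and P. Sarnak, \emph{Real zeros of holomorphic Hecke cusp forms}, J. Eur. Math. Soc. \textbf{14} (2012), 465--487.

\bibitem{GrS} A. Granville and K. Soundararajan, \emph{The spectrum of multiplicative functions}, Ann. of Math. (2) \textbf{153} (2001), 407--470.

\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

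\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, Providence, RI, 2004.

\bibitem{JM} M. Jutila and Y. Motohashi, \emph{Uniform bound for Hecke $L$-functions}, Acta Math. \textbf{195} (2005), 61--115.

\bibitem{KLSW} E. Kowalski, Y.-K. Lau, K. Soundararajan and J. Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 389--411.

\bibitem{LMR} S. Lester, K. Matom\"aki and M. Radziwi\l\l, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. \textbf{20} (2018), 1595--1627.

\bibitem{Ma1} K. Matom\"aki, \emph{On signs of Fourier coefficients of cusp forms}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 207--222.

\bibitem{Ma2} K. Matom\"aki, \emph{Real zeros of holomorphic Hecke cusp forms and sieving short intervals}, J. Eur. Math. Soc. \textbf{18} (2016), 123--146.

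\bibitem{MR1} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem{MR2} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{Pe} Z. Peng, \emph{Zeros and central values of automorphic $L$-functions}, Ph.D. thesis, Princeton University, 2001.

\bibitem{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $SL(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem{Ru} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005), no. 34, 2059--2074.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, Cambridge University Press, Cambridge, 1995.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $GL_n$ large sieve}, Adv. Math. \textbf{378} (2021), 107529.

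\bibitem{Wi} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 411--467.

\bibitem{Rand} \emph{On the expected number of real zeros of random modular forms}, preprint, arXiv:2612.43914.

\end{thebibliography}

\end{document}
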